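\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ee}{\mathbf e}
\newcommand{\hh}{\widehat h}
\newcommand{\hC}{\widehat C}
\newcommand{\vt}{\vartheta}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\CT}{\operatorname{CT}}

\title{\bf Mock Modularity of Log Gromov--Witten Invariants\\ of Rational Elliptic Surfaces}
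\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the generating series of rational curves on a rational elliptic surface which meet a fiber of type $I_n$ in one point are mock modular forms, for every $n$ and every contact order. We prove the same for all structure constants of the mirror algebra. This establishes a conjecture of Arg\"uz for these genus zero invariants, and it extends the mirror family over the global K\"ahler moduli space.
\end{abstract}

\section{Introduction}

Let $Y$ be a rational elliptic surface with a section, let $F$ be the fiber class, and let $D$ be a fiber of type $I_n$, $1\le n\le 9$. Gross, Hacking and Keel \cite{GHK} construct the mirror of $(Y,D)$ from an algebra with a basis of theta functions $\vt_p$, indexed by the contact orders $p$ along $D$. The input is the collection of log Gromov--Witten invariants $N_{p,\beta}$, which count rational curves of class $\beta$ meeting $D$ in a single point with contact order $p$. They are organized into the series
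\begin{equation}\label{eq:series}
\sum_{d\in\Z}N_{p,\beta+dF}\,q^d .
\end{equation}

Arg\"uz \cite[Conjecture 1.1]{Ar} conjectured that such series, for elliptic fibrations relative to singular fibers, are mock modular forms of higher depth. Her evidence concerns $n=9$. There \eqref{eq:series} is a series of Vafa--Witten invariants of $\bP^2$ of rank $\beta\cdot F$ \cite{AB,Ar}, whose mock modularity for $\beta\cdot F\le3$ comes from \cite{Za,VW,Man}. For $n=4$, Barrott \cite{Ba} studied the invariants with $\beta\cdot F\le2$ and deduced that the mirror converges near the large volume limit.

We treat all $n$ and all $\beta$. In Section \ref{sec:lattice} we attach to $(Y,D)$ a unimodular lattice $\Lambda$ of signature $(9-n,1)$. Its elements are pairs $c=(a,\lambda)$ with $c^2=|\lambda|^2-a^2/n$. Up to powers of $q$, the series \eqref{eq:series} with $\beta\cdot F=r$ form a vector $(h_{r,c})_{c\in\Lambda/r\Lambda}$. Write $\ee(z)=e^{2\pi iz}$, $q=\ee(\tau)$ and $V=(\tau-\bar\tau)/2i$.

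\begin{thm}\label{thm:main}
For $1\le n\le9$ and $r\ge1$, the series $h_{r,c}$ converge on the upper half-plane $\cH$. They form a vector-valued mock modular form of weight $(n-12)/2$ and depth at most $r-1$. The completion satisfies
\begin{equation}\label{eq:S}
\hh_{r,c}(-1/\tau)=(-1)^{r-1}(-i\tau)^{\frac{n-12}2}\,r^{\frac{n-10}2}\sum_{c'\in\Lambda/r\Lambda}\ee\Big(\frac{c\cdot c'}r\Big)\hh_{r,c'}(\tau)
\end{equation}
and the holomorphic anomaly equation
\begin{equation}\label{eq:HAE}
\frac{\partial\hh_{r,c}}{\partial\bar\tau}=\frac{\sqrt n}{16\sqrt2\,\pi i\,V^{3/2}}\sum_{\substack{r_1+r_2=r\\c_1+c_2=c}}\sqrt{rr_1r_2}\;\ee\Big(\frac{\tau|\lambda|^2-\bar\tau a^2/n}{2rr_1r_2}\Big)\hh_{r_1,c_1}\hh_{r_2,c_2},
\end{equation}
where $r_i\geq 1$, $c_i\in\Lambda$ and $(a,\lambda)=r_2c_1-r_1c_2$.
\end{thm}

The second result concerns curves with several contact points. For nonzero contact orders $p_1,\dots,p_m$, $m\ge2$, write the coefficient of $\vt_{p_0}$ in $\vt_{p_1}\cdots\vt_{p_m}$ as $\sum_\beta N^\beta z^\beta$. When $p_0=0$, the number $N^\beta$ is the genus zero log invariant with contact orders $p_1,\dots,p_m$ and an interior insertion $\psi^{m-2}[\mathrm{pt}]$, see \cite{Md}.

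\begin{thm}\label{thm:algebra}
Let $r=\beta\cdot F$. Up to a power of $q$, the series $\sum_dN^{\beta+dF}q^d$ is a mock modular form of depth at most $r$. For $r>0$ its weight is $(m+n-10)/2$ if $p_0\ne0$, and $(m+n-9)/2$ if $p_0=0$. For $r=0$ its weight is $(m-1)/2$.
\end{thm}

Our starting point is an idea of Lau and Zhou \cite{LZ}. They found that the polygon counts of elliptic orbifolds are theta series, and explained this by the fact that the counts are the coefficients of a family of elliptic curves whose modulus is the K\"ahler parameter. In our setting the elliptic curve lies at infinity on the mirror surface, and the invariants $N_{p,\beta}$ are coordinates for its formal neighborhood. These coordinates are not modular, because they depend on presenting the curve as $\C^*/q^\Z$. Replacing each wall of the scattering diagram by a Gaussian gives a harmonic representative of the same neighborhood, and we show that this one is modular. The passage from walls to Gaussians is a nonlinear heat equation, which is \eqref{eq:HAE}.

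\begin{remark}
Completions with a quadratic anomaly equation were predicted for Vafa--Witten invariants of del Pezzo surfaces by Alexandrov, Manschot and Pioline \cite{AMP}, following \cite{MNVW}; see also \cite{Al}. We use no sheaf counting. Smoothing walls into solutions of a Maurer--Cartan equation goes back to Fukaya and to Chan, Leung and Ma \cite{CLM}. Polishchuk \cite{Po} compared polygon counts with harmonic representatives on an elliptic curve. Mock modular forms appeared in the setting of \cite{LZ} in \cite{BRZ}.
\end{remark}

\begin{remark}
The conjecture in \cite{Ar} also covers higher genus, general insertions and other elliptic fibrations. We do not prove those cases.
\end{remark}

\subsection*{Structure of the paper}
Section \ref{sec:prelim} fixes the definitions and writes the scattering diagram in terms of $\C^*/q^\Z$. Theorem \ref{thm:main} is proved in Section \ref{sec:walls} and Theorem \ref{thm:algebra} in Section \ref{sec:theta}. Section \ref{sec:global} draws the consequence for the mirror family and compares with a known example.

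\section{Preliminaries on mock modular forms and scattering diagrams}\label{sec:prelim}

\subsection{Mock modular forms}

A function on $\cH$ is \emph{modular of weight $k$} if it is a component of a finite vector $f$ with $f(\tau+1)=M_1f(\tau)$ and $f(-1/\tau)=\tau^kM_2f(\tau)$ for constant matrices $M_i$. Let $\cM^0_k$ consist of the weakly holomorphic ones.

For $d\ge1$, let $\cM^d_k$ consist of the real analytic modular functions $\widehat f$ of weight $k$ for which $\partial_{\bar\tau}\widehat f$ is a finite sum of terms
\[
V^{l-2}\,\overline{g}\;\widehat f_1,\qquad \widehat f_1\in\cM^{d-1}_{k+l-2}.
\]
Here either $l=0$ and $g=1$, or $l=\frac12$ and $g$ is a unary theta series of weight $\frac12$. Regard $\bar\tau=\tau-2iV$ as an independent variable. The limit of $\widehat f$ as $V\to\infty$ is called a \emph{mock modular form of depth at most $d$}, with \emph{completion} $\widehat f$. This is the recursive definition of Zagier and Zwegers (compare \cite{BN,Ar}), with the shadows restricted to those we need. Weights and depth bounds add under multiplication.

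\subsection{The generating series}\label{sec:lattice}

By deformation invariance we assume that the other singular fibers of $Y$ are $12-n$ nodal curves. Let $D_i$, $i\in\Z/n$, be the components of $D$.

The tropicalization $B$ of $(Y,D)$ is the cone $\{(a,k):k>0\}\cup\{0\}$ modulo $(a,k)\mapsto(a+nk,k)$. Contact orders are its integral points. We call $k$ the \emph{degree} and $a/k$ the \emph{slope}. Let $i\le a/k\le i+1$ and $j=a-ik$. A curve of contact order $p=(a,k)$ meets the branches $D_i$ and $D_{i+1}$ to orders $k-j$ and $j$. Put $\nu(p)=j(k-j)$.

Fix a section $\sigma_0$ meeting $D_0$. Let $W\subset H_2(Y,\R)$ be the orthogonal complement of $\sigma_0$ and the $D_i$. Minus the intersection form is positive definite on $W$, and we denote it by $|\lambda|^2$. Write $\beta_W$ for the projection of $\beta$ to $W$, and set
\[
\Lambda=\Big\{(a,\gamma_W)\in\Z\times W:\ \gamma\in F^\perp\subset H_2(Y,\Z),\ a\equiv\sum_i i\,(\gamma\cdot D_i)\bmod n\Big\}.
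\]
The $D_i$ span a copy of $A_{n-1}$ in $F^\perp/F\cong E_8$. Its diagonal copy $I\subset E_8\oplus\Z^n(-1)$ is primitive and isotropic, and $\Lambda\cong I^\perp/I$. So $\Lambda$ is unimodular. The vector $K=(n,0)$ satisfies $K\cdot c=-a$.

If $\beta$ has the intersection numbers prescribed by $p=(a,r)$, then $c=(a,\beta_W)$ lies in $\Lambda$. Conversely $(r,c)$ determines such a class modulo $F$. Summing over this coset, we define
\begin{equation}\label{eq:h}
h_{r,c}=\sum_\beta N_{p,\beta}\,q^{\frac{\beta^2-\nu(p)}{2r}+\frac{nr}{24}} .
\end{equation}
Translation by a section $\sigma$ meeting $D_i$ is an automorphism of $(Y,D)$ which adds $r\,(i,\sigma_W)$ to $c$. Hence $h_{r,c}$ depends only on $c$ modulo $r\Lambda$.

\subsection{The canonical scattering diagram}\label{sec:can}

We recall what we need from \cite[Sections 2 and 3]{GHK}. For $n\le2$ one applies it to a toric blow-up and pushes curve classes forward.

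The mirror is glued from charts with coordinates $X_i$ satisfying $X_{i-1}X_{i+1}=z^{D_i}X_i^2$. Let $A$ be the class in the span of $\sigma_0$ and the $D_i$ with $A\cdot D_i=1/n$ and $A^2=0$. For a parameter $\zeta\in W_\C$ we substitute
\begin{equation}\label{eq:spec}
z^\beta=q^{A\cdot\beta}\,\ee(\zeta\cdot\beta_W),\qquad X_i=q^{(i^2-1/12)/2n}x^it,\qquad x=\ee(u),\qquad w=uK+\zeta .
\end{equation}
The shift $X_i\mapsto X_{i+n}$ becomes
\[
T(x^at^k)=q^{a+nk/2}x^{a+nk}t^k .
\]
It preserves the Poisson bracket $\{x^at^k,x^{a'}t^{k'}\}=(ka'-k'a)x^{a+a'}t^{k+k'}$. The holomorphic $T$-invariant functions of degree $k$ in $t$ are the sections of $L^k$, for a line bundle $L$ of degree $n$ on $\check E=\C^*/q^\Z$. They have the basis
\[
\theta_p=\sum_{a'\equiv a\ (nk)}q^{a'^2/2nk}x^{a'}t^k\quad(p=(a,k),\ k>0),\qquad\theta_0=1 .
\]

At each rational slope $\mu$ the canonical scattering diagram has a wall with Hamiltonian $H_\mu=\sum N_{p,\beta}z^\beta X^{-p}$. Here $p=(a,r)$ has slope $\mu$, and $X^p=X_i^{r-j}X_{i+1}^j$. We say that a term of degree $-r$ has \emph{rank} $r$. Decompose $\beta$ along $\langle A,F\rangle$, $A_{n-1}$ and $W$, and compute the middle component with the inverse Cartan matrix. This gives
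\begin{equation}\label{eq:Abeta}
2r\,A\cdot\beta=\beta^2+|\beta_W|^2+\frac{r^2(n^2-1)}{12n}-\Big(1-\frac1n\Big)\nu(p),
\end{equation}
and therefore
\begin{equation}\label{eq:H}
H_\mu=\sum_{r\ge1}\ \sum_{c\in\Lambda,\ a/r=\mu}h_{r,c}\,q^{c^2/2r}\,\ee(w\cdot c)\,t^{-r}.
\end{equation}

For irrational $y$, let $\vt_p(y)$ be the sum over the broken lines with asymptotic direction $p$ and endpoint of slope $y$. We rescale it by a power of $q$ so that its top degree term is $\theta_p$. It has the following properties.
\begin{itemize}
\item[(B1)] $\vt_p(y+n)=T\vt_p(y)$, and $\vt_p(y)$ changes by $\exp\{H_\mu,\cdot\}$ when $y$ increases through $\mu$. This is the consistency theorem \cite[Theorem 3.8]{GHK}.
\item[(B2)] For $k>0$ and $y$ close to $a/k$, the coefficient of $x^at^k$ in $\vt_p(y)-\theta_p$ is zero. The constant term is zero for all $y$. Indeed, no bent broken line ends with these exponents.
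\end{itemize}
Fix an irrational $y_0$, and let $\Phi$ be the ordered product of the $\exp\{H_\mu,\cdot\}$ over $y_0<\mu<y_0+n$. By (B1), $\vt_p(y_0)$ is fixed by the \emph{monodromy} $\Phi^{-1}T$.

\subsection{Normal forms}

Let $\cS^{\rm for}$ be the ring of series $\sum b_{j,a}q^jx^a$, where $j$ is rational with bounded denominator, that are supported in $j\ge\varepsilon a^2-C$ for some $\varepsilon,C>0$. Let $\cS$ be the subring where $b_{j,a}=O(e^{\varepsilon j})$ for every $\varepsilon>0$. Its elements converge on $\cH\times\C^*$. Let $\cO\subset\cS$ be the series independent of $x$.

For fixed $\zeta$, the coefficients of $\vt_p(y)$ lie in $\cS^{\rm for}$. To see this, give $q^jx^at^k$ the \emph{order} $j-ay/n+ky^2/2n$ at slope $y$. This is $T$-invariant and increases along straight pieces of a broken line. The quantity $(ky-a)^2$ grows only on pieces with $k>0$, where the order grows by $1/2nk$ times as much. A bend lowers the degree, keeps $ky-a$, and adds an order which is bounded below in each rank. So in each degree the order is at least $\varepsilon(ky-a)^2-C$, and only finitely many broken lines have bounded order.

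\begin{lem}\label{lem:T}
Let $R$ be $\cS^{\rm for}$, or $\cS$, or the ring of holomorphic functions on $\C^*$ with $\tau$ fixed. Consider $T-1$ on $Rt^k$.
\begin{enumerate}
\item For $k>0$ it is surjective, and its kernel is spanned by the $\theta_p$.
\item For $k=0$ its kernel and cokernel are the terms independent of $x$.
\item For $k<0$ it is injective, and the monomials with $y_0<a/k<y_0+n$ span a complement to its image.
\end{enumerate}
\end{lem}

\begin{proof}
For $k\ge0$ split $g=g_++g_-$ by the sign of $a$, omitting the constant term if $k=0$. Then $-\sum_{m\ge0}T^mg_++\sum_{m\ge1}T^{-m}g_-$ is a preimage of $g$. For $k<0$, move each monomial into the stated range by a power of $T$ and telescope. The formula $T^m(x^at^k)=q^{ma+nkm^2/2}x^{a+nkm}t^k$ shows that these sums stay in $R$. It also shows that, for $k<0$, no nonzero combination of $T$-orbits lies in $R$, which gives injectivity and the directness of the sum.
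\end{proof}

Put $\cP=R((t^{-1}))$ and $\cG=\exp\{\cP_{<0},\cdot\}$. Part 3 and induction on the rank give a normal form. Every element of $\cG T$ is conjugate, by a unique element of $\cG$, to a unique element $\Phi^{-1}T$, where $\Phi$ is an ordered product of walls $\exp\{H_\mu,\cdot\}$ with $H_\mu$ of slope $\mu\in(y_0,y_0+n)$. We call $(H_\mu)$ its \emph{wall data}. By uniqueness, an element defined over $\cS$ has the same normal form over $\cS^{\rm for}$.

We shall also use the following consequence of Cramer's rule.
\begin{itemize}
\item[$(*)$] If a linear system over $\cO$ has an injective matrix at every $\tau\in\cH$, then any solution in formal Laurent series lies in $\cO$.
\end{itemize}
For example, suppose that the coefficients of the $H_\mu$ lie in $\cO$ for every $\zeta$. Then so do the $h_{r,c}$, because they are the coefficients of finitely many linearly independent theta functions of $\zeta$.

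\section{Log Gromov--Witten potentials of rational elliptic surfaces}\label{sec:walls}

\subsection{Sections}

\begin{lem}\label{lem:one}
We have $h_{1,c}=\eta^{n-12}$.
\end{lem}

\begin{proof}
The relevant classes are $\sigma+dF$ for a section $\sigma$. In \cite[Section 3.1]{GHK} the invariant is defined by relative maps which avoid the other components of $D$. Such a map consists of $\sigma$ and of trees covering the nodal fibers. These maps form an open and closed part of the space of absolute stable maps. By Bryan and Leung \cite[Sections 5 and 6]{BL}, each nodal fiber contributes the factor $\prod_m(1-q^m)^{-1}$; see \cite{Ba} for the same comparison when $n=4$. The leading exponent in \eqref{eq:h} is $(n-12)/24$.
\end{proof}

\subsection{The completion}\label{sec:completion}

In this subsection we assume that all $h_{r,c}$ converge, and we fix $\tau$ and $\zeta$. Put
\[
y=-\frac{n\im u}{\im\tau},\qquad s_0=\frac n{4\pi\im\tau},\qquad 0<s\le s_0 .
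\]
Let $\cP^\infty$ be the ring of Laurent series in $t^{-1}$ with smooth coefficients on $\C^*$. The operator $T$ acts by $(u,t)\mapsto(u+\tau,q^{n/2}x^nt)$. Expand $f=\sum f_{a,k}(y)x^at^k$, and let $f'$ be obtained by differentiating the $f_{a,k}$. It is a constant multiple of $\partial f/\partial\bar u$. Define
\[
\kappa=t\partial_t,\qquad\delta f=sf'+\sum(a-ky)f_{a,k}x^at^k,\qquad\{f,g\}_s=\kappa f\,\delta g-\kappa g\,\delta f .
\]
These operators are derivations of the product and commute with $T$. They satisfy $\delta(f')=(\delta f)'+\kappa f$. The bracket is Poisson, extends the bracket on $\cP$, and has $f\mapsto f'$ as a derivation. At $s=s_0$ we have $\delta=\frac1{2\pi i}\partial_u-ky$, which is the Chern connection of $L^k$.

A \emph{connection} is a $T$-invariant element $\alpha\in\cP^\infty_{<0}$. We call $f$ \emph{flat} if
\[
\nabla_\alpha f:=f'-\{\alpha,f\}_s=0 .
\]
The $\bar\partial$-equation is solvable on $\C^*$. Hence some element of $\exp\{\cP^\infty_{<0},\cdot\}_s$ identifies $\cP$ with the flat elements, and it turns $T$ into an element of $\cG T$. In this way $\alpha$ has wall data. Two connections have the same wall data exactly when they differ by a $T$-invariant gauge transformation, and that transformation is unique.

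We call $\alpha$ \emph{harmonic} if $\delta\alpha=0$. This means that $\alpha_{a,k}$ is a multiple of
\[
G_{a,k}(y)=\sqrt{\frac{|k|}{2\pi s}}\,\exp\Big(-\frac{|k|(y-a/k)^2}{2s}\Big).
\]
By Serre duality, a smooth section $f$ of $L^k$ with $k<0$ is a derivative exactly when all the integrals $\int_\R f_{a,k}\,dy$ vanish. By induction on the rank, every gauge class contains a unique harmonic connection.

Define $\hh_{r,c}(s)$ by $\hh_{r,c}(0)=h_{r,c}$ and
\begin{equation}\label{eq:ODE}
\frac{d\hh_{r,c}}{ds}=\frac r4\sum_{\substack{r_1+r_2=r\\c_1+c_2=c}}q^{\frac{c_1^2}{2r_1}+\frac{c_2^2}{2r_2}-\frac{c^2}{2r}}\Big(\int_\R G_{a_1,r_1}G_{a_2,r_2}\,dy\Big)\hh_{r_1,c_1}\hh_{r_2,c_2}.
\end{equation}
After evaluating the integral and setting $s=n/4\pi V$, this is \eqref{eq:HAE}. The system is triangular and its coefficients are $O(s^{-1/2})$. So the solution exists and equals $h_{r,c}+O(\sqrt s)$. The completion in Theorem \ref{thm:main} is its value at $s_0$. Consider the harmonic connection
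\begin{equation}\label{eq:alpha}
\alpha_s=\sum_{r\ge1}\sum_{c\in\Lambda}\hh_{r,c}(s)\,q^{c^2/2r}\,\ee(w\cdot c)\,G_{a,r}(y)\,t^{-r}.
\end{equation}

\begin{prop}\label{prop:heat}
For $0<s\le s_0$, the wall data of $\alpha_s$ is the canonical scattering diagram \eqref{eq:H}.
\end{prop}

\begin{proof}
\emph{Step 1: the wall data is independent of $s$.} Write $\alpha=\alpha_s$, and use a dot for $d/ds$. We have $\dot G_{a,k}=G_{a,k}''/2|k|$, and $\alpha^2$ is again harmonic. So \eqref{eq:ODE} says that
\[
\dot\alpha=-\tfrac12\kappa^{-1}\alpha''-\tfrac12\alpha\,\kappa\alpha .
\]
Put $\varphi=-\frac12\kappa^{-1}\alpha'$. Then $\delta\varphi=-\alpha/2$ and $\{\alpha,\varphi\}_s=-\frac12\alpha\,\kappa\alpha$. Hence $\dot\alpha=-\alpha\,\kappa\alpha+\nabla_\alpha\varphi$. Let elements of $\cP^\infty$ evolve by
\begin{equation}\label{eq:flow}
\dot f=-\alpha\,\kappa f+\{\varphi,f\}_s=-\tfrac12\alpha\,\kappa f-\tfrac12\alpha'\,\delta f .
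\end{equation}
The right side lowers the degree, so this equation is solved by iterated integration. The flow preserves products and leading terms, and it commutes with $T$. The $s$-derivative of the bracket is $\kappa f\,g'-\kappa g\,f'$. Using the Leibniz rule we get
\begin{align*}
\tfrac d{ds}\nabla_\alpha f&=-\kappa(\alpha\nabla_\alpha f)+\{\varphi,\nabla_\alpha f\}_s,\\
\tfrac d{ds}\{f,g\}_s&=-\alpha\,\kappa\{f,g\}_s+\{\varphi,\{f,g\}_s\}_s+\kappa f\,\nabla_\alpha g-\kappa g\,\nabla_\alpha f .
\end{align*}
Thus the flow identifies the Poisson algebras of flat elements at different $s$, compatibly with $T$. A Poisson derivation of $\cP$ of nonzero degree is Hamiltonian, by Cartan's formula applied to $\kappa$. So a continuous Poisson automorphism which preserves leading terms lies in $\cG$. The monodromies at different $s$ are therefore conjugate under $\cG$.

\emph{Step 2: the limit $s\to0$.} Discard the terms of rank greater than a fixed $r_0$. Around the slopes with denominator at most $r_0$ choose disjoint intervals $J_\mu$, permuted by $y\mapsto y+n$. Cut off each Gaussian in $\alpha_s$ smoothly inside its interval, and call the result $\tilde\alpha_s$. In every $C^m$ norm on $\check E$, both connections grow at most like a power of $1/s$, and their difference is $O(s^\infty)$.

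On $J_\mu$, the connection $\tilde\alpha_s$ involves finitely many monomials, all of slope $\mu$. In the variable $\tilde y=(y-\mu)/\sqrt s$, the form $\tilde\alpha_s\,dy$ is bounded in the Schwartz space, and its integral is $H_\mu+O(\sqrt s)$. The bracket of two terms of slope $\mu$ is $\sqrt s\,(\kappa f\,\partial_{\tilde y}g-\kappa g\,\partial_{\tilde y}f)$. Integrating from the left end of $J_\mu$, we find that $\tilde\alpha_s$ is trivialized there by
\begin{equation}\label{eq:g}
g_\mu(y)=\exp\Big\{\int^y\tilde\alpha_s\,dy+O(\sqrt s),\ \cdot\,\Big\}_s,
\end{equation}
whose Hamiltonian has slope $\mu$. So $\tilde\alpha_s$ has wall data $H_\mu+O(\sqrt s)$.

It remains to control the error. Fix smooth functions $\chi_\mu$ which rise from $0$ to $1$ inside $J_\mu$. Any wall data $(\tilde H_\mu)$ is represented by the connection which is trivialized by $\exp\{\chi_\mu\tilde H_\mu,\cdot\}_s$ on $J_\mu$ and vanishes elsewhere. An arbitrary connection is gauged into this form rank by rank, using brackets, a fixed projection onto the image of $f\mapsto f'$, and the inverse of that map. These operations are bounded between $C^m$ norms, uniformly in $s$. Hence the wall data and the gauge transformations of $\alpha_s$ and $\tilde\alpha_s$ agree up to $O(s^\infty)$. Now let $s\to0$ and use Step 1.
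\end{proof}

From now on $\alpha$ denotes $\alpha_{s_0}$ unless stated otherwise. For $f=\sum f_kt^k$ attached to the parameters $(-1/\tau,\zeta/\tau)$, put
\[
(S^*f)_k(w)=(-1)^k\,\ee(kw^2/2\tau)\,f_k(w/\tau).
\]
This is a ring isomorphism between the smooth sections of the powers of $L$ on the two curves. It satisfies $S^*(f')=\tau^{-1}(S^*f)'$ and $S^*(\delta f)=\tau\,\delta S^*f$. Therefore
\[
\alpha^S:=\tau^2S^*\alpha(-1/\tau,\zeta/\tau)
\]
is a harmonic connection, and $S^*$ sends invariant flat elements to flat elements for $\alpha^S$.

Let $\alpha^{(r)}$ be the coefficient of $t^{-r}$. By \eqref{eq:alpha} it equals $\sqrt{2r\im\tau/n}\,\sum_{c\in\Lambda/r\Lambda}\hh_{r,c}\Theta_{r,c}$, where the $\Theta_{r,c}$ are the Siegel theta functions of $\Lambda(r)$. They are linearly independent, and Poisson summation gives
\[
\ee(-rw^2/2\tau)\,\Theta_{r,c}(-1/\tau,w/\tau)=(-i\tau)^{\frac{9-n}2}(i\bar\tau)^{\frac12}\,r^{\frac{n-10}2}\sum_{c'}\ee(-c\cdot c'/r)\,\Theta_{r,c'}(\tau,w).
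\]
So \eqref{eq:S} is equivalent to $\alpha^{S,(r)}=\alpha^{(r)}$. For $r=1$ it holds by Lemma \ref{lem:one}. The main point is the following.

\begin{prop}\label{prop:key}
The series $h_{r,c}$ converge, and $\alpha^S=\alpha$.
\end{prop}

\subsection{The case $n\ge5$}

Here the existence of the theta functions of degree one determines the whole diagram from its terms of rank one.

\begin{lem}\label{lem:gauss}
Let $n\ge5$ and $r\ge2$. The brackets $\{\theta,\psi\}$ with $\theta\in H^0(L)$ and $\psi\in H^0(L^{r-1})$ span $H^0(L^r)$.
\end{lem}

\begin{proof}
On the kernel of the multiplication map, the bracket is a nonzero multiple of the Gaussian map. By \cite[Theorem 1]{BEL}, the Gaussian map of two line bundles on a curve of genus $g$ is surjective if both degrees are at least $2g+2$ and their sum is at least $6g+3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for $n\ge5$]
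We first prove convergence by induction on $r$, starting from Lemma \ref{lem:one}. Let $\vt=\vt_p(y_0)$ have degree one and leading term $\theta$. By induction, Lemma \ref{lem:T} and (B2), its components of degree greater than $1-r$ have coefficients in $\cS$. Let $H^{(r)}$ be the sum of the terms of rank $r$ of the walls in $\Phi$. The part of degree $1-r$ of $T\vt=\Phi\vt$ reads
\[
(T-1)\vt_{1-r}=\{H^{(r)},\theta\}+f,\qquad f\in\cS\,t^{1-r}.
\]
Multiply by $\psi=\theta_{p'}$ of degree $r-1$ and take the constant term $\CT$. This functional is $T$-invariant and kills brackets, so
\[
\CT\big(H^{(r)}\{\theta,\psi\}\big)=-\CT(f\psi)\in\cO .
\]
This is a linear system for the $nr$ coefficients of $H^{(r)}$. Its matrix is injective at every $\tau$ by Lemma \ref{lem:gauss}. Now apply $(*)$.

Next suppose that $\alpha$ and $\alpha^S$ agree in ranks less than $r$, where $r\ge2$. By (B1) and Proposition \ref{prop:heat}, every $\theta\in H^0(L)$ is the leading term of an invariant flat element $\vt$ for $\alpha$. Applying $S^*$, we see that it is also the leading term of one, $\vt^S$, for $\alpha^S$.

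After adding a constant, $\vt$ and $\vt^S$ agree in degrees greater than $1-r$, since negative powers of $L$ have no holomorphic sections. Let $\Delta$ be the part of rank $r$ of $\alpha-\alpha^S$. Then $(\vt-\vt^S)'_{1-r}=\{\Delta,\theta\}$. Multiply by $\psi\in H^0(L^{r-1})$ and integrate by parts over $\check E$. This gives $\int\Delta\,\{\theta,\psi\}=0$. By Lemma \ref{lem:gauss}, $\Delta$ pairs to zero with $H^0(L^r)$. It is harmonic, so it vanishes.
\end{proof}

\subsection{The case $n\le4$}

Lemma \ref{lem:gauss} fails in this range, and we descend from $n+1$ to $n$ instead. A superscript $+$ refers to a surface $Y^+$ with a fiber of type $I_{n+1}$. The next result is a counterpart of Yoshioka's blow-up formula \cite{Yo}. Write $\Theta(z)=\sum_{m\in\Z}q^{m^2/2}\ee(mz)$.

\begin{prop}\label{prop:blowup}
There is an orthogonal decomposition $\Lambda=\Lambda^+\oplus\Z c_0$, with $c_0^2=1$ and $K=K^++c_0$, which has the following property. Let $\iota$ multiply terms of rank $r$ by $(\Theta(c_0\cdot w)/\eta)^r$. Then $\iota(\Phi^+)^{-1}T$ is conjugate to $\Phi^{-1}T$ over $\cS^{\rm for}$.
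\end{prop}

The proof moves singularities of the affine structure, as in \cite{KS}. We first recall the tools. A wall travels in the direction opposite to the exponents of its monomials. Under the \emph{scattering rule}, walls arriving at a point continue straight, and outgoing walls are added so that the product around the point is trivial.

A toric model of a pair gives one incoming line in $\R^2$ for each exceptional curve. The line carries the Hamiltonian $\ell(z^e)=\sum_{j\ge1}(-1)^{j-1}z^{je}/j^2$, where the $e$ form a basis of the lattice of wall monomials. The scattering rule completes these lines to the \emph{planar diagram}. Translating the lines does not change the walls seen from infinity \cite[Section 1.4]{GPS}.

Suppose that a wall $\ell(z^e)$ comes from infinity along a straight half-line ending at $P_0$. To \emph{slide $e$ to $P_0$}, cut the surface along the half-line, reglue it by the shear fixing $e$, and replace the wall on the half-line by the outgoing wall $\ell(z^{-e})$. All other walls are kept. The point $P_0$ becomes a focus-focus singularity emitting $\ell(z^e)$ and $\ell(z^{-e})$. By \cite[Section 3]{GHK}, sliding every $e$ to the origin turns the planar diagram into the canonical one.

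\begin{lem}\label{lem:slide}
A slide and its inverse preserve the scattering rule along the half-line.
\end{lem}

\begin{proof}
The output at a point is a sum of multilinear expressions in the arriving walls other than $\ell(z^{\pm e})$. As in \cite[Section 1.4]{GPS}, we may give these walls square-zero coefficients and displace them generically. Only two kinds of event remain.

If two such walls collide, they produce their bracket, and this rule is invariant under the shear. If a wall with monomial $z^\gamma$ crosses the half-line, it becomes $z^\gamma(1+z^e)^d$, where $d=|\det(\gamma,e)|$. After the slide it becomes $z^{\gamma+de}(1+z^{-e})^d$, which is the same polynomial. So the two outputs agree term by term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blowup}]
\emph{The surface.} Contract $\sigma_0^+$ and then $D_0^+$ in $Y^+$, and call the resulting pair $Z$. Blow up one point on each of the two branches through the new node. The result is deformation equivalent to $(Y,D)$, since there is only one deformation type for $n\le4$ \cite[Section 9]{Fr}. In the tropicalization $B_Z$ the two branches give a basis $p_1,p_2$, and $D_0^+$ corresponds to $p_1+p_2$. A toric model of $Z$ gives one for $Y$, with two further monomials $e_1,e_2$. It also gives one for $Y^+$, with one further monomial, which we identify with $e_1+e_2$.

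Starting from $\R^2$, perform three operations.
\begin{enumerate}
\item Slide the monomials of $Z$ to the origin, obtaining $B_Z$.
\item Translate the lines of $e_1$ and $e_2$ so that in $B_Z$ they meet at a point $P$ on the ray through $p_1+p_2$. Slide $e_1$ to a point $P_0$ of irrational slope just beyond $P$.
\item After this regluing, the line of $e_2$ continues from $P$ straight to the origin, with monomial $e_1+e_2$. Slide it to the origin.
\end{enumerate}
Call the resulting affine surface $B^\sharp$. Near the origin it is $B^+$. The invariant line of $P_0$ has direction $p_1$, which has degree zero in $B^+$ at that point. So this line closes up to a circle $\Sigma$ of constant degree. Outside $\Sigma$, the surface $B^\sharp$ is a neighborhood of infinity in $B$.

\emph{The diagram.} On $B^\sharp$, let the origin emit the canonical walls of $Y^+$, let $P_0$ emit its two walls, and apply the scattering rule. The walls from $P_0$ have rank zero. They run around $\Sigma$, gaining a factor $q$ at each turn. On $\Sigma\setminus P_0$ their total wall function is
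\begin{equation}\label{eq:triple}
\prod_{m\ge0}(1+q^m\xi)(1+q^{m+1}\xi^{-1})=\prod_{m\ge1}(1-q^m)^{-1}\sum_{m\in\Z}q^{m(m-1)/2}\xi^m,
\end{equation}
where $\xi$ is a monomial of rank zero with primitive direction.

Monomials of rank zero commute, so every new wall has positive rank and moves outward. In particular no new wall meets the origin or $P_0$. Along a wall the order increases and $|ky-a|$ does not, and both the order and $ky-a$ add at collisions. So there are finitely many terms of bounded rank and order, and all wall-crossing products are defined over $\cS^{\rm for}$.

Now undo the operations 3, 2, 1 in turn. At each step the required wall $\ell(z^{-e})$ is present, since it is emitted by the singular point and continues straight. We obtain a diagram in $\R^2$ whose monomials are positive combinations of the $e$'s. By Lemma \ref{lem:slide} it obeys the scattering rule away from the origin. At the origin it is the planar diagram of $Y^+$, so it obeys the rule there too. Its incoming lines are those of $Y$, two of them translated. By induction on the degree in the $e$'s, it is their completion. Hence the diagram on $B^\sharp$, seen from infinity, is the canonical diagram of $Y$.

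\emph{The monodromy.} Just inside $\Sigma$ the monodromy is $(\Phi^+)^{-1}T^+$. Crossing $\Sigma$ multiplies a monomial of rank $r$ by the $r$-th power of \eqref{eq:triple}. Let $\iota$ denote this map, with its values written in the coordinates of $Y$. It is a homomorphism of Lie algebras in negative degrees, and it intertwines $T^+$ with $T$. So just outside $\Sigma$ the monodromy is $\iota(\Phi^+)^{-1}T$. The diagram is consistent outside $\Sigma$, so this is conjugate to $\Phi^{-1}T$.

It remains to make $\iota$ explicit. The monomials of $Y$ are freely generated by those of $Y^+$ and by $\xi$. Take the exceptional curve of $e_2$ as the zero section of $Y$. Then, as groups, $\Lambda=\Lambda^+\oplus\Z c_0$, and $\xi=q^{j_1}\ee(c_0\cdot w)$ for some $j_1$. The change of coordinates multiplies the monomial indexed by $(r,c)$ by $q^{l(c)+rj_0}$, with $l$ linear.

Conjugate monodromies have the same terms of rank one after summing over all powers of $T$. Compare exponents using Lemma \ref{lem:one} and \eqref{eq:triple}. For all $c\in\Lambda^+$ and $m\in\Z$ we get
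\[
\frac{(c+mc_0)^2}2+\frac{n-12}{24}=\frac{c^2}2+\frac{n-11}{24}+l(c)+j_0+\frac{m(m-1)}2+mj_1,
\]
where the square on the right is taken in $\Lambda^+$. Thus the decomposition is orthogonal and isometric, with $c_0^2=1$, $l=0$, $j_1=\frac12$ and $j_0=-\frac1{24}$. This is the stated formula for $\iota$. The Poisson bracket is preserved and $\xi$ has primitive direction, so $K=K^+\pm c_0$. We choose the sign of $c_0$ accordingly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for $n\le4$]
We use descending induction on $n$. The element $\iota(\Phi^+)$ is defined over $\cS$. So is its normal form, and hence the $h_{r,c}$ converge.

At $s=s_0$, both brackets are given by $\partial_u$. Applying $\iota$ to the $(0,1)$-part of $\alpha^+dy^+$ therefore gives a connection with monodromy $\iota(\Phi^+)^{-1}T$. By Propositions \ref{prop:heat} and \ref{prop:blowup}, its harmonic representative is $\alpha$. Under $(\tau,z)\mapsto(-1/\tau,z/\tau)$ the function $\Theta(z)/\eta$ is multiplied by $\ee(z^2/2\tau)$. So $\iota$ commutes with $S^*$. Since $(\alpha^+)^S=\alpha^+$, the connections $\alpha^S$ and $\alpha$ are gauge equivalent. Both are harmonic, so they are equal.
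\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:key} gives convergence and \eqref{eq:S}, and \eqref{eq:HAE} holds by construction. Equation \eqref{eq:ODE} respects the grading by curve classes modulo $F$. So under $\tau\mapsto\tau+1$, the function $\hh_{r,c}$ is multiplied by the same root of unity as $h_{r,c}$.

Split the sum in \eqref{eq:HAE} into congruence classes. It becomes a finite sum of products of $\hh_{r_1,c_1}\hh_{r_2,c_2}$, a holomorphic theta series of weight $(9-n)/2$, and the conjugate of a unary theta series. By induction $\hh_{r,c}\in\cM^{r-1}_{(n-12)/2}$. Its limit as $V\to\infty$ is $h_{r,c}$.
\end{proof}

\section{Modularity of the mirror algebra}\label{sec:theta}

Let $C=C^{p_0}_{p_1\dots p_m}$ be the coefficient of $\vt_{p_0}$ in $\vt_{p_1}\cdots\vt_{p_m}$, normalized as in Section \ref{sec:can}. The classes $\beta$ occurring in $C$ have prescribed intersections with the $D_i$, and $r=\beta\cdot F=k_1+\dots+k_m-k_0$. If $r=0$, then $C$ is a structure constant of the ring spanned by the $\theta_p$. If $r>0$, the decomposition used for \eqref{eq:Abeta} gives
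\begin{equation}\label{eq:decomp}
C=\sum_\lambda C_\lambda(\tau)\,q^{|\lambda|^2/2r}\,\ee(\zeta\cdot\lambda).
\end{equation}
Up to a power of $q$, $C_\lambda$ is the series of Theorem \ref{thm:algebra} with $\beta_W=\lambda$. Translations by sections meeting $D_0$ show that $C_\lambda$ depends only on $\lambda$ modulo $r(\Lambda\cap W)$.

By Lemma \ref{lem:T}, (B2) and descending induction on the degree, every $\vt_p(y)$ has coefficients in $\cS$. By (B2), $C$ can be read off from a coefficient of the product. So $C\in\cO$, and $C_\lambda\in\cO$ by $(*)$.

Fix $(\tau,\zeta)$, and let $\cA$ be the algebra spanned by the $\vt_p$. Proposition \ref{prop:heat} identifies $\cA$ with the invariant flat elements for $\alpha_s$. The normal form has no automorphisms, so these identifications are related by the flow \eqref{eq:flow}. For a $T$-invariant $f$, define
\[
\pi_sf=\frac1n\int_0^nf_{0,0}\,dy+\sum_{k>0}\sum_a\Big(\int_\R f_{a,k}G_{a,k}\,dy\Big)x^at^k .
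\]
The map $\pi_s$ fixes holomorphic sections, and integration by parts shows that it kills the image of $\delta$. It restricts to a linear isomorphism $\cA\to\bigoplus_{k\ge0}H^0(L^k)$.

\begin{lem}\label{lem:pi}
We have $\lim_{s\to0}\pi_s\vt_p=\theta_p$. For $\vt\in\cA$, the element $b=\pi_s\vt$ satisfies $\dot b=M_sb$, where
\[
M_sb=-\tfrac12\pi_s(\alpha_s\,\kappa b)\ \text{ in positive degrees},\qquad M_sb=-\pi_s(\alpha_s\,\kappa b)\ \text{ in degree zero}.
\]
\end{lem}

\begin{proof}
Use Step 2 of Proposition \ref{prop:heat}, with $r_0$ at least the degree of $p$. Up to $O(s^\infty)$, the flat element $\vt_p$ equals $\vt_p(y)$ outside the intervals. On $J_\mu$ it is $g_\mu(y)$ applied to the value to the left of $\mu$. The operator \eqref{eq:g} changes the terms of slope $\mu$, and the constant term, only by $O(\sqrt s)$. Since $G_{a,k}$ concentrates at $a/k$, the limit follows from (B2).

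Now write $\alpha=\alpha_s$ and $\pi=\pi_s$. Since $\delta\alpha'=\kappa\alpha$, equation \eqref{eq:flow} gives
\[
\pi\dot\vt=-\tfrac12\pi(\alpha\,\kappa\vt)+\tfrac12\pi(\kappa\alpha\cdot\vt).
\]
In degree zero the two terms are equal, because $\kappa(\alpha\vt)$ vanishes there. In positive degrees the variation of the Gaussian adds $\frac12\pi(\kappa^{-1}\vt'')$. Flatness says $\vt'=\delta(\kappa\alpha\cdot\vt)$, so $\vt''\equiv-\kappa(\kappa\alpha\cdot\vt)$ modulo the image of $\delta$. The added term therefore cancels the second term above.

Finally, $\pi(\alpha f)=\pi(\alpha\,\pi f)$ when $f$ has positive degree. In degree zero this follows by unfolding the integral. In degree $k>0$ it holds because $G_{a_1,r}G_{a,k}$ is a constant multiple of $G_{a+a_1,k+r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebra}]
Let $\hC(s)$ be the structure constants of $\cA$ in the basis $\pi_s^{-1}\theta_p$. View them as a multilinear map on the span of the $\theta_p$. By Lemma \ref{lem:pi}, $\hC(0)=C$ and
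\begin{equation}\label{eq:CODE}
\frac{d\hC}{ds}=M_s\hC-\sum_{i=1}^m\hC(\dots,M_s\,\cdot\,,\dots),
\end{equation}
with $M_s$ inserted in the $i$-th argument.

Put $s=n/4\pi V$ and evaluate the Gaussian integrals as in \eqref{eq:ODE}. An entry of $M_s\,ds/d\bar\tau$ which lowers the degree by $r_1$ is a finite linear combination of terms
\[
V^{l-2}\,\overline g\;\hh_{r_1,c}\sum_{\lambda\in\lambda_0+r_1(\Lambda\cap W)}q^{|\lambda|^2/2r_1}\ee(\zeta\cdot\lambda).
\]
If the target degree is positive, then $l=\frac12$ and $g$ is a unary theta series. If it is zero, then $l=0$ and $g=1$. A product of theta functions of $\zeta$ is a combination of theta functions, with holomorphic theta series as coefficients. Hence $\hC$ has a decomposition \eqref{eq:decomp}, with coefficients $\hC_\lambda$ tending to $C_\lambda$ as $V\to\infty$.

At $s=s_0$, the map $\pi_s$ is the projection onto holomorphic sections along the image of $\delta$. So it commutes with $S^*$. By Proposition \ref{prop:key}, $S^*$ is an algebra isomorphism $\cA_{-1/\tau,\zeta/\tau}\to\cA_{\tau,\zeta}$. It fixes $\theta_0$. On the $\theta_p$ of degree $k>0$ it acts by a constant matrix times $\tau^{1/2}\ee(k\zeta^2/2\tau)$. Therefore $\hC(s_0)$ transforms as a vector-valued Jacobi form of index $r$ in $\zeta$. Its weight is $(m-1)/2$ if $p_0\neq0$, and $m/2$ if $p_0=0$. For $r>0$, passing to $\hC_\lambda$ lowers the weight by $(9-n)/2$. The transformation under $\tau\mapsto\tau+1$ follows from the grading, as before.

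We finish by induction on $r$. For $r=0$, $\hC=C$ is a holomorphic modular form. For $r>0$, equation \eqref{eq:CODE} expresses $\partial_{\bar\tau}\hC_\lambda$ through terms $V^{l-2}\overline g\,\widehat f_1$. Here $\widehat f_1$ is a product of a holomorphic theta series, some $\hh_{r_1,c}$, and a completed structure constant with $r-r_1$ in place of $r$. It has the required weight, and its depth is at most $(r_1-1)+(r-r_1)=r-1$.
\end{proof}

\section{The mirror family over global moduli}\label{sec:global}

\subsection{Analytic continuation}

The mirror family of \cite{GHK} is formal, and \cite{Ba} makes it analytic near the large volume limit when $n=4$. Mock modularity identifies a global domain of definition.

\begin{cor}
For every $n$, the structure constants of the mirror algebra converge on the open set $\{|z^F|<1\}$ of $\mathrm{Hom}(H_2(Y,\Z),\C^*)$. The isomorphism class of the filtered algebra $\cA_{\tau,\zeta}$ is invariant under the action of $\mathrm{SL}(2,\Z)$ on $\cH\times W_\C$. Its associated graded algebra is $\bigoplus_kH^0(\check E,L^k)$.
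\end{cor}

\begin{proof}
The family is equivariant for the torus which multiplies $z^\beta$ by $\prod_i\lambda_i^{\beta\cdot D_i}$ \cite[Theorem 0.1]{GHK}. Every point with $|z^F|<1$ is equivalent under this torus to a point \eqref{eq:spec}. Convergence there follows from \eqref{eq:decomp} and Theorem \ref{thm:algebra}. The substitution $\tau\mapsto\tau+1$ is an element of the same torus, and $S^*$ accounts for $\tau\mapsto-1/\tau$. The last claim holds because $\vt_p$ has leading term $\theta_p$.
\end{proof}

For $n=3,2,1$, these graded algebras define the simple elliptic singularities which appear in \cite{LZ} as the mirrors of $\bP^1_{3,3,3}$, $\bP^1_{2,4,4}$ and $\bP^1_{2,3,6}$.

\subsection{An example}

Let $n=9$. Then $W=0$, $\Lambda=3\Z$ and $h_{1,c}=\eta^{-3}$. For $r=2$ and $c=3j$ with $j\in\{0,1\}$, equation \eqref{eq:HAE} becomes
\[
\frac{\partial\hh_{2,3j}}{\partial\bar\tau}=\frac3{16\pi i\,V^{3/2}\,\eta^6}\sum_{m\in\Z+j/2}\bar q^{\,m^2}.
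\]
On the other hand, by \cite{Ar} the series $h_{2,3j}$ equals $3\eta^{-6}\sum_NH(4N-j)q^{N-j/4}$, where $H$ is the Hurwitz class number. The equation above is the one satisfied by Zagier's completion of this series \cite{Za,VW}, including the constant and the sign.

\end{document}
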